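\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bch}{\mathrm{BCH}}

\title[Higher generalized covering radii of BCH codes]{Exact Higher
Generalized Covering Radii of Primitive BCH Codes in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B15, 94B75, 11G20}
\keywords{generalized covering radius, BCH codes, algebraic curves over
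finite fields, Hensel lifting, ball-covering bound}

\begin{document}

\begin{abstract}
Let \(C\) be the primitive narrow-sense BCH code of length \(q^m-1\) and
designed distance \(\delta\geq12\) over a field of odd order \(q\), and let
\(em\) be its redundancy.  For every order \(t\geq16\) and all large \(m\),
we prove that the \(t\)-th generalized covering radius of \(C\) is \(te\) or
\(te+1\).  For fixed \(q\) and \(t\) and all large \(\delta\), it is exactly
\(te+1\), and no linear code of the same length and dimension does better.
\end{abstract}

\maketitle

\section{Introduction}

The covering radius of a linear code is the number of parity-check columns
needed, in the worst case, to form one syndrome; see~\cite{CHLL}.
Elimelech, Firer, and Schwartz~\cite{EFS} extended it to a hierarchy in which
several syndromes must be formed from a single set of columns.

\begin{definition}
Let \(C\) be a linear code over \(\F_q\) with a full-rank parity-check matrix.
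The \emph{\(t\)-th generalized covering radius} \(R_t(C)\) is the least \(r\)
such that any \(t\) syndromes lie in the \(\F_q\)-span of some set of at most
\(r\) columns.
\end{definition}

Write \(\bch_q(\delta,m)\) for the primitive narrow-sense BCH code over
\(\F_q\) of length \(q^m-1\) and designed distance \(\delta\), and put
\(F\eqdef\F_{q^m}\).  The column with \emph{locator} \(x\in F^*\) is
\[
 h(x)\eqdef(x^k)_{1\leq k<\delta,\ q\nmid k}\in F^e,
 \qquad
 e\eqdef\delta-1-\left\lfloor\frac{\delta-1}{q}\right\rfloor .
\]
If \(\delta\leq q^{\lceil m/2\rceil}\), the cyclotomic cosets of these
exponents are distinct and have size \(m\)~\cite[Lemmas~8 and~9]{AKS}.  The
redundancy is then \(em\), and every vector of \(F^e\) is a syndrome.  A list
of \(t\) syndromes imposes \(te\) equations over \(F\), and each column
supplies one unknown.  The problem is to decide how many columns beyond
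\(te\) the worst list requires.

Earlier work on this problem concerns \(q=2\) and \(\delta=2e+1\), where
\(R_1=2e-1\) for large \(m\)~\cite{Cohen}.  Yohananov and Schwartz~\cite{YS}
determined \(R_2\) for \(e=2\).  Essayag and Zabokritskiy~\cite{EZ} proved
\(R_2=8\) for \(e=3\) and all \(m\geq5\), and they raised the question of
exact values at higher orders and for more errors.  Xiong and Yip~\cite{XY}
showed that \(R_t\in\{2t,2t+1\}\) when \(e=2\) and \(m\) is large.  For
general \(e\), the work of Belinsky and Zabokritskiy~\cite{BZ} and of Xiong,
Yip, and Zullo~\cite{XYZ} gives
\begin{equation}\label{eq:known}
        te\leq R_t\leq te+e-1
\end{equation}
for large \(m\), together with \(R_2=3e-1\).  The upper bound uses a core of
\(e-1\) locators shared by all syndromes, so its excess over \(te\) grows with
the designed distance.  These papers leave the exact value open when
\(t\geq3\) and \(e\geq3\).

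For other alphabets, ordinary covering radii are studied
in~\cite{Helleseth,Franken}, and generalized radii of an antiprimitive family
of designed distance three in~\cite{RYFT}.  We know of no earlier result on
the higher radii of nonbinary primitive BCH codes.

We show that in odd characteristic the excess is at most one, from an
absolute order onward.

\begin{theorem}\label{thm:main}
Let \(q\) be an odd prime power, let \(\delta\geq12\) and \(t\geq16\), and
suppose that
\begin{equation}\label{eq:threshold}
        q^m>2\bigl((\delta-1)!\bigr)^{4t}.
\end{equation}
Then \(C=\bch_q(\delta,m)\) satisfies \(R_t(C)\leq te+1\).  Moreover:
\begin{enumerate}
\item if \(te\geq3q^t\), then
\[
        R_t(C)=te+1,
\]
and this is the least value of \(R_t\) among all linear codes over \(\F_q\)
with the length and dimension of \(C\);
\item if \(m\geq t^2e\), then \(R_t(C)\in\{te,te+1\}\).
\end{enumerate}
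\end{theorem}

The lower bounds come from the ball-covering count of~\cite{EFS}; the new
result is the upper bound.  The theorem does not settle the binary problem or
the orders below sixteen.  Proposition~\ref{prop:binary} identifies the
obstacle in the binary case.

The proof builds on two earlier ideas.  From~\cite{YS,EZ} we take the
principle of saving columns by forcing two representations to intersect.
From~\cite{XYZ} we take the use of locators that nearly cancel in pairs, and
of a nonsingular point that selects a component defined over \(F\).  What is
new is that we force as many intersections as there are shared locators, less
one.  We do this over a field of Laurent series, with the shared locators at
widely separated scales.  To leading order every intersection is then a
monomial equation, and sixteen syndromes suffice to carry all of them,
whatever the value of \(\delta\).  Lifting such leading-order solutions is a
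standard technique of tropical geometry~\cite{MS}.

Section~\ref{sec:prelim} reduces the upper bound to the existence of one
Laurent-series solution, and Section~\ref{sec:upper} constructs it.
Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:final}
completes the proof and discusses what remains.  A combinatorial construction
is deferred to Appendix~\ref{app:ladder}.

\section{Preliminaries and the structural reduction}\label{sec:prelim}

In this section and the next, \(q=p^a\) is odd and \(\delta\geq12\).  List the
positive integers that are below \(\delta\) and prime to \(p\) as
\(\kappa_1<\dots<\kappa_n\), and put
\[
 \kappa_0\eqdef0,\qquad
 w_j\eqdef\kappa_{j+1}-\kappa_j\in\{1,2\},\qquad
 \Sigma\eqdef\kappa_1+\dots+\kappa_n .
\]
Then \(\kappa_1=1\), \(\kappa_2=2\), \(\kappa_3\leq4\), \(n\geq8\), and
\(\kappa_{n-1}\geq9\).  The exponents in \(h(x)\) are the numbers
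\(p^i\kappa_k\) with \(0\leq i<a_k\), where
\[
 a_k\eqdef\#\{i:0\leq i<a,\ p^i\kappa_k<\delta\}.
\]
Hence \(e=a_1+\dots+a_n\).  Since \(\delta\leq\kappa_{n-1}+4<3\kappa_{n-1}\),
we have \(a_{n-1}=a_n=1\).

For a syndrome \(s\in F^e\), let \(s_{k,i}\in F\) be the \(p^i\)-th root of its
coordinate with exponent \(p^i\kappa_k\).  Given \(\gamma_\nu\in\F_q\), the
equation \(\sum_\nu\gamma_\nu h(x_\nu)=s\) is equivalent, over any field
containing \(F\), to
\begin{equation}\label{eq:row}
 \sum_\nu\gamma_\nu^{1/p^i}x_\nu^{\kappa_k}=s_{k,i}
 \qquad(1\leq k\leq n,\ 0\leq i<a_k).
\end{equation}
We refer to these as the equations \((k,i)\) of the \emph{row} of \(s\).  Zero
and repeated locators are allowed, since \(h(0)=0\) and repetitions only reduce
the number of columns.

Two congruences will be arranged by means of the following observation.

\begin{lemma}[Sums of two exponents]\label{lem:sums}
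For \(3\leq j\leq n\), every integer \(x\) with \(4\leq x\leq2\kappa_j-2\) has
the form \(\kappa_{j_1}+\kappa_{j_2}\) with \(1\leq j_1,j_2\leq j\).
\end{lemma}

\begin{proof}
At least three consecutive integers \(y\) satisfy \(1\leq y\leq\kappa_j\) and
\(1\leq x-y\leq\kappa_j\).  They are distinct modulo \(p\), so one of them is
congruent to neither \(0\) nor \(x\).
\end{proof}

\subsection{Reduction to a nonsingular Laurent-series solution}

Put \(K\eqdef F((z))\) and \(\cO\eqdef F[[z]]\).  Let \(|\cdot|\) be the
\(z\)-adic absolute value, and let a bar denote reduction modulo \(z\).  We
use the following published point count.

\begin{lemma}[Cafure--Matera {\cite[Corollary~7.4]{CM}}]\label{lem:CM}
An absolutely irreducible affine variety over \(F\) of dimension \(d>0\) and
degree \(\Delta\) has an \(F\)-rational point if
\(|F|>\max\{2(d+1)\Delta^2,2\Delta^4\}\).
\end{lemma}

\begin{lemma}[Reduction to Laurent series]\label{lem:reduction}
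Assume~\eqref{eq:threshold}.  Consider \(t\) rows of the form~\eqref{eq:row}
in the same \(te+1\) unknown locators.  If this system has a solution over
\(K\) at which its Jacobian has rank \(te\), then it has a solution over
\(F\).
\end{lemma}

\begin{proof}
Let \(V\) be the algebraic set defined by the system and \(x\in V(K)\) the
given solution.  By the Jacobian criterion, \(x\) lies on exactly one
geometric component \(V_0\) of \(V\), and \(V_0\) is a curve.  Like every
geometric component of \(V\), it is defined over \(\overline F\).

The field \(F\) is algebraically closed in \(K\).  The Frobenius automorphism
of \(\overline F/F\) therefore extends to an automorphism of
\(\overline FK\) that fixes \(K\).  This extension permutes the components of
\(V\) and fixes \(x\), so it preserves \(V_0\).  Thus \(V_0\) is defined over
\(F\).  B\'ezout's inequality gives \(\deg V_0\leq((\delta-1)!)^t\), and
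Lemma~\ref{lem:CM} applies.
\end{proof}

The solution will have \(N+1\) shared locators, called centers.  Each row
receives \(e\) further locators, called satellites, lying very close to the
centers.  For given centers, the equations of a row determine its satellites.
This uses \(te+N+1\) columns.  We then impose \(N\) ties, each of which makes
two satellites from different rows equal, and \(te+1\) columns remain.

\section{An algebraic proof of the upper bound}\label{sec:upper}

\subsection{The equations of one row}

Fix \(\xi_0,\dots,\xi_N\in K^*\) whose ratios
\(u_g\eqdef\xi_g/\xi_{g+1}\) satisfy \(|u_g|<1\).  \emph{Center \(l\)} is the
locator \(\xi_lX_l\), where \(X_l\) is an unknown unit.  \emph{Gap \(g\)} lies
between centers \(g\) and \(g+1\), and we put \(U_g\eqdef X_g/X_{g+1}\).

Let \(0<|\rho|<1\).  A \emph{satellite of size \(\rho\)} at center \(l\) is a
locator \(\xi_lX_l(1+\rho Y)\) with its own unknown \(Y\).  Using it with
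coefficient \(\gamma\in\F_q\) means giving it the coefficient \(\gamma\) and
adding \(-\gamma\) to the coefficient of its center.  Its contribution to
equation \((k,i)\) is then
\begin{equation}\label{eq:satellite}
 \gamma^{1/p^i}\,\rho\,\xi_l^{\kappa_k}\,X_l^{\kappa_k}
 \bigl(\kappa_kY+O(\rho)\bigr),
\end{equation}
where \(O(\rho)\) denotes a polynomial with coefficients in \(\rho\cO\).

Fix an \(\F_p\)-basis \(\beta_1=1,\beta_2,\dots,\beta_a\) of \(\F_q\).
\emph{Layer \(j\)} of a row consists of \(a_j\) satellites of one size at one
center, with unknowns \(Y_{j,\mu}\) and coefficients \((-1)^j\beta_\mu\) for
\(1\leq\mu\leq a_j\).  Put
\[
        Y_j^{(i)}\eqdef\sum_{\mu=1}^{a_j}\beta_\mu^{1/p^i}Y_{j,\mu}.
\]
The forms \(Y_j^{(0)},\dots,Y_j^{(a_j-1)}\) are linearly independent.  Indeed,
a power of Frobenius turns their coefficient matrix into the Moore matrix of
\(\beta_1,\dots,\beta_{a_j}\), with its rows reversed.

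We use three kinds of rows.  Each has \(e\) unknowns of its own.  In each case
we divide every equation by a constant so that its coefficients lie in
\(\cO\), and call the result modulo \(z\) the \emph{reduced} equation.

\subsubsection{Sourced rows}
A \emph{route} is a sequence \(0\leq\pi_0<\pi_1<\dots<\pi_n\leq N\).  Its
\emph{index} and \emph{slope} on a gap \(g<\pi_n\) are
\[
 \iota(g)\eqdef\#\{j:\pi_j\leq g\},\qquad
 \sigma(g)\eqdef\kappa_{\iota(g)}.
\]
For \(0\leq l\leq\pi_n\) and \(1\leq k\leq n\), define
\[
 \rho(l)\eqdef\prod_{g<l}u_g^{\sigma(g)},\qquad
 \Pi(l)\eqdef\prod_{g<l}U_g^{\sigma(g)},\qquad
 M_k\eqdef\rho(\pi_k)\xi_{\pi_k}^{\kappa_k}.
\]
The \emph{sourced row} with this route uses center \(\pi_0\), its source, with
coefficient one.  For \(1\leq j\leq n\), it has layer \(j\) at center
\(\pi_j\), of size \(\rho(\pi_j)\).

\begin{lemma}[Sourced rows]\label{lem:sourced}
For \(0\leq l\leq\pi_n\),
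\begin{equation}\label{eq:peak}
        |\rho(l)\xi_l^{\kappa_k}|\leq|M_k|,
\end{equation}
with equality exactly when \(\pi_{k-1}\leq l\leq\pi_k\).  Suppose that
\(|s_{k,i}|<|M_k|\) for \(k<n\) and that \(|s_{n,0}|\leq|M_n|\), and put
\(\theta\eqdef(-1)^n\kappa_n^{-1}\,\overline{s_{n,0}/M_n}\).  Then the reduced
equations have an invertible Jacobian in the \(Y_{j,\mu}\), and their solution
is
\[
 Y_{j,1}=\Pi(\pi_j)\quad(j<n),\qquad
 Y_{n,1}=\Pi(\pi_n)+\theta X_{\pi_n}^{-\kappa_n},\qquad
 Y_{j,\mu}=0\quad(\mu>1).
\]
\end{lemma}

\begin{proof}
Passing from \(l\) to \(l+1\) multiplies \(\rho(l)\xi_l^{\kappa_k}\) by
\(u_l^{\sigma(l)-\kappa_k}\).  The exponent is negative for \(l<\pi_{k-1}\),
zero for \(\pi_{k-1}\leq l<\pi_k\), and positive afterward.  This
proves~\eqref{eq:peak} and the case of equality, and it shows that
\(\rho(\pi_{k-1})\xi_{\pi_{k-1}}^{\kappa_k}=M_k\).

Divide equation \((k,i)\) by \(M_k\).  By~\eqref{eq:satellite}, only layers
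\(k-1\) and \(k\) survive reduction, and we obtain
\begin{equation}\label{eq:reduced}
 (-1)^k\kappa_k
 \Bigl(X_{\pi_k}^{\kappa_k}Y_k^{(i)}
      -X_{\pi_{k-1}}^{\kappa_k}Y_{k-1}^{(i)}\Bigr)
 =\overline{s_{k,i}/M_k}.
\end{equation}
The source survives only for \(k=1\).  Since \(\kappa_1=1\), it is accounted
for by setting \(Y_0^{(i)}\eqdef1\).  The system is block triangular with
invertible diagonal blocks.  Substitution verifies the stated solution,
because \(\beta_1=1\) and
\(\Pi(\pi_k)=\Pi(\pi_{k-1})(X_{\pi_{k-1}}/X_{\pi_k})^{\kappa_k}\).
\end{proof}

\subsubsection{The terminal row}
A layer at center \(N\) has index \(n\) in every sourced row.  A tie between
such rows therefore cannot involve the last gap, and we need one row of a
different shape.

The \emph{terminal row} has a shortened route
\(\pi_0<\dots<\pi_{n-1}=N\), with \(\iota,\sigma,\rho,\Pi\) and
\(M_1,\dots,M_{n-1}\) defined as above.  Put
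\(M_n\eqdef\rho(N)\xi_N^{\kappa_n}\), and suppose that \(\rho(N)=\eta^2\) with
\(\eta\in K\).  The row has a source and layers \(1,\dots,n-2\) as before.
The last two layers are replaced by the two satellites
\[
 \xi_NX_N(1+\eta Y),\qquad \xi_NX_N(1-\eta Y+\eta^2Z),
\]
each used with coefficient \(\gamma\eqdef(-1)^n/w_{n-1}\in\F_p\).

\begin{lemma}[The terminal row]\label{lem:terminal}
Inequality~\eqref{eq:peak} holds for \(0\leq l\leq N\).  If
\(|s_{k,i}|<|M_k|\) for all \((k,i)\), the reduced equations are equivalent to
\[
 Y_{j,1}=\Pi(\pi_j),\quad Y_{j,\mu}=0\quad(j\leq n-2,\ \mu>1),\qquad
 Y^2=\Pi(N),\qquad Z=(1-\kappa_n)Y^2.
\]
Their Jacobian in the unknowns of the row is invertible when \(Y\neq0\).
\end{lemma}

\begin{proof}
The proof of~\eqref{eq:peak} is unchanged; for \(k=n\) the left side is
strictly increasing in \(l\).  Together, the two special satellites contribute
\[
 \gamma\,\rho(N)\xi_N^{\kappa_k}X_N^{\kappa_k}
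 \bigl(\kappa_kZ+\kappa_k(\kappa_k-1)Y^2+O(\eta)\bigr)
\]
to equation \((k,i)\).  Thus~\eqref{eq:reduced} still holds for
\(k\leq n-2\).  After removal of nonzero factors, the last two reduced
equations are
\begin{align*}
 \gamma X_N^{\kappa_{n-1}}\bigl(Z+(\kappa_{n-1}-1)Y^2\bigr)
 +(-1)^nX_{\pi_{n-2}}^{\kappa_{n-1}}Y_{n-2}^{(0)}&=0,\\
 Z+(\kappa_n-1)Y^2&=0.
\end{align*}
Eliminating \(Z\) gives \(Y^2=\Pi(N)\).  Their Jacobian determinant in
\((Y,Z)\) is a nonzero multiple of \(2w_{n-1}Y\).
\end{proof}

\subsubsection{Unsourced rows}
In these rows the sizes of the satellites are set by the syndrome.  Fix a
center \(c\) and an index \(k_0\in\{1,\dots,n\}\), and put
\(\kappa\eqdef\kappa_{k_0}\).  Suppose that the centers \(c-k_0+j\), for
\(1\leq j\leq n\), exist and that all gaps between them have the same ratio
\(u\).  Suppose also that
\begin{equation}\label{eq:anchor}
        u^\Lambda\xi_c^\kappa=b
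        \qquad\text{for some integer }\Lambda>\Sigma
        \text{ and some }b\in F^*.
\end{equation}
In particular, \(|\xi_c|>1\).  An \emph{unsourced row} has layer \(j\) at
center \(c-k_0+j\), of size \(u^{\Lambda_j}\), where
\[
 \Lambda_j\eqdef\Lambda-\sum_{j\leq r<k_0}\kappa_r\quad(j\leq k_0),
 \qquad
 \Lambda_j\eqdef\Lambda+\sum_{k_0<r\leq j}\kappa_r\quad(j\geq k_0).
\]
All these exponents are positive.  For a syndrome \(s\), let the elements
\(b_\mu(s)\in F\) be the unique solution of
\begin{equation}\label{eq:bmu}
 (-1)^{k_0}\kappa\sum_{\mu=1}^{a_{k_0}}\beta_\mu^{1/p^i}b_\mu(s)=s_{k_0,i}
 \qquad(0\leq i<a_{k_0}).
\end{equation}

\begin{lemma}[Unsourced rows]\label{lem:unsourced}
Suppose that \(s_{k,i}=0\) for all \(k<k_0\).  Then the reduced equations are
linear in the \(Y_{j,\mu}\) with an invertible matrix, and their solution has
\[
        Y_{k_0,\mu}=b_\mu(s)\,b^{-1}X_c^{-\kappa}.
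\]
\end{lemma}

\begin{proof}
Put \(\Theta_{k,j}\eqdef u^{\Lambda_j}\xi_{c-k_0+j}^{\kappa_k}\).  The ratio
\(\Theta_{k,j+1}/\Theta_{k,j}\) is \(u^{\kappa_j-\kappa_k}\) for \(j<k_0\) and
\(u^{\kappa_{j+1}-\kappa_k}\) for \(j\geq k_0\).  Hence \(|\Theta_{k,j}|\) is
largest exactly at \(j=k,k+1\) if \(k<k_0\), at \(j=k_0\) if \(k=k_0\), and at
\(j=k-1,k\) if \(k>k_0\).

Divide equation \((k,i)\) by \(\Theta_{k,k}\).  The right side is zero for
\(k<k_0\) and equals \(s_{k_0,i}/b\) for \(k=k_0\).  For \(k>k_0\) it reduces
to zero, since
\(|\Theta_{k,k}|\geq|\Theta_{k,k_0}|=|\xi_c|^{\kappa_k-\kappa}>1\).  The
reduced equations with \(k=k_0\) involve layer \(k_0\) alone and give the
stated formula.  The others determine the remaining layers successively in
both directions, through invertible blocks.
\end{proof}

\subsection{Sixteen rows and their ties}\label{subsec:ties}

Set
\[
 L\eqdef5\lfloor n/2\rfloor+2,\qquad N\eqdef L+1,\qquad c\eqdef n+2,
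\]
so that \(L\geq2n+2\).  We take
\[
        u_0=\dots=u_{L-1}=u,\qquad u_L=v,
\]
with \(u\), \(v\), and \(\xi_c\) to be chosen in
Lemma~\ref{lem:scales}.  A \emph{tie} joins two satellites of the same size at
the same center, belonging to different rows, by equating their unknowns.
The two locators then coincide.  Call a route \emph{slow} if its last center
is at least \(c\) and
\[
        \sum_{g<c}\sigma(g)\leq\Sigma+5.
\]

The first twelve rows force all gaps except the last to be equal.

\begin{proposition}[The ladder]\label{prop:ladder}
There are twelve slow routes and \(L-1\) disjoint pairs of their layers with
the following properties.  The two layers in each pair belong to different
routes \(A,B\) and lie at the same center \(l\leq L\), and
\[
        \sum_{g<l}\bigl(\sigma_A(g)-\sigma_B(g)\bigr)=0 .
\]
Moreover, the \(L-1\) linear equations
\begin{equation}\label{eq:ladder}
        \sum_{g<l}\bigl(\sigma_A(g)-\sigma_B(g)\bigr)y_g=0
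\end{equation}
over \(F\) imply \(y_0=\dots=y_{L-1}\).
\end{proposition}

The construction is given in Appendix~\ref{app:ladder}.  We now assign rows
to syndromes \(s^{(1)},\dots,s^{(t)}\), where \(t\geq16\) and the syndromes
are not all equal.  Let \(k_0\) be the least \(k\) for which some
\(s^{(r)}_{k,i}\) is nonzero, and put \(\kappa=\kappa_{k_0}\).  Order the
syndromes and define \(\mu_0\) and \(b\in F^*\) as follows,
using~\eqref{eq:bmu}.
\begin{itemize}
\item If \(k_0<n\), arrange that \(b_{\mu_0}(s^{(16)})\neq0\) for some
\(\mu_0\), and put \(b\eqdef b_{\mu_0}(s^{(16)})\).
\item If \(k_0=n\), arrange that \(s^{(15)}\neq s^{(16)}\), and put
\(\mu_0\eqdef1\) and \(b\eqdef b_1(s^{(16)})-b_1(s^{(15)})\).
\end{itemize}

\emph{Rows 1--12} are sourced, with the routes of
Proposition~\ref{prop:ladder}.  The two layers in each pair have equal size,
and we tie their satellites with \(\mu=1\).

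\emph{Row 13} is sourced, with route \((N-n,\dots,N)\).  This route is slow,
since \(N-n>c\).  Put \(\Sigma'\eqdef\Sigma-\kappa_n\).  The last layer has
size
\[
        \eta\eqdef u^{\Sigma'}v^{\kappa_n}.
\]

\emph{Row 14} is terminal, with source at center \(2\).  On the \(L-2\) gaps
\(2,\dots,L-1\), its indices are the following, sorted increasingly:
\(1,\dots,n-1\) once each, two further indices \(j_1,j_2\in\{1,\dots,n-1\}\),
and \(L-n-3\) further copies of \(n-1\).  Its index on gap \(L\) is \(n-1\).
The route is slow, since \(\iota(g)\leq g-1\) for \(g\geq2\).  The required
identity \(\rho(N)=\eta^2\) reads
\begin{equation}\label{eq:terminal}
        v^E=u^B,
\end{equation}
where
\[
 E\eqdef2\kappa_n-\kappa_{n-1},\qquad
 B\eqdef\kappa_{j_1}+\kappa_{j_2}+(L-n-3)\kappa_{n-1}-\Sigma'.
\]
Here \(B>0\), because \(L-n-3\geq n-1\).  We tie the satellite
\(\xi_NX_N(1+\eta Y)\) to the last satellite of row 13.

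\emph{Row 15} is sourced, with source at center \(0\).  Its indices on the
\(c=n+2\) gaps \(0,\dots,c-1\) are \(1,\dots,n\) and two further indices
\(j_3,j_4\in\{1,\dots,n\}\), sorted increasingly.  Its last layer lies at
center \(c\) and has size \(u^\Lambda\), where
\[
        \Lambda\eqdef\Sigma+\kappa_{j_3}+\kappa_{j_4}.
\]

\emph{Rows \(16,\dots,t\)} are unsourced, with the above values of
\(c,k_0,\Lambda,b\).  Their centers lie between \(3\) and \(2n+1<L\).  We tie
satellite \((k_0,\mu_0)\) of row 16 to the last satellite of row 15.

No satellite occurs in two ties, and there are \((L-1)+1+1=N\) ties in all.

\subsection{The choice of scales}

It remains to solve~\eqref{eq:anchor} and~\eqref{eq:terminal} in \(K\).  The
constant \(b\) is arbitrary, so we must avoid extracting any root of it.  This
is the purpose of the indices \(j_1,\dots,j_4\).

\begin{lemma}[Choice of scales]\label{lem:scales}
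One can choose \(j_1,\dots,j_4\) and \(u,v,\xi_c\in K^*\), with \(|u|<1\) and
\(|v|<1\), so that \eqref{eq:anchor} and~\eqref{eq:terminal} hold,
\(\Lambda\geq\Sigma+6\), and \(p\nmid\gcd(B,E)\).
\end{lemma}

\begin{proof}
Write \(E=p^\nu E_0\) with \(p\nmid E_0\).  By Lemma~\ref{lem:sums}, the sum
\(\kappa_{j_1}+\kappa_{j_2}\) takes \(2\kappa_{n-1}-5\) consecutive values, and
\(2\kappa_{n-1}-5\geq\kappa_{n-1}+4\geq E\).  We may therefore arrange that
\(B\equiv E_0\pmod E\).  Then \(\gcd(B,E)=E_0\).

Likewise, \(\kappa_{j_3}+\kappa_{j_4}\) takes all values from \(6\) to
\(2\kappa_n-2\).  There are \(2\kappa_n-7\geq\kappa\) of them, so we may
arrange that \(\Lambda\equiv1\pmod\kappa\) and \(\Lambda\geq\Sigma+6\).

Since \(p\nmid\kappa\), there are integers \(\alpha,\alpha'\) with
\(\alpha p^\nu\Lambda+\alpha'\kappa=1\).  Put
\[
 \tau\eqdef b^\alpha z^\kappa,\qquad
 u\eqdef\tau^{p^\nu},\qquad
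 v\eqdef\tau^{B/E_0},\qquad
 \xi_c\eqdef b^{\alpha'}z^{-p^\nu\Lambda}.
\]
Then \(v^E=\tau^{p^\nu B}=u^B\) and \(u^\Lambda\xi_c^\kappa=b\).
\end{proof}

These choices determine all the \(\xi_l\).  We next check that the syndromes
are small enough in the rows that have a source.

\begin{lemma}[Size of the syndromes]\label{lem:small}
In rows \(1,\dots,15\), one has \(|s_{k,i}|<|M_k|\) for all \((k,i)\), with
one possible exception.  If \(k_0=n\), then row 15 has \(M_n=b\) and
\(\theta=b_1(s^{(15)})/b\).
\end{lemma}

\begin{proof}
For \(k<k_0\) we have \(s_{k,i}=0\).  Let \(k\geq k_0\).  Since
\(|s_{k,i}|\leq1\), it suffices to show that \(|M_k|>1\).  For a slow route,
\eqref{eq:peak} at \(l=c\) gives
\[
 |M_k|\geq|u|^{\Sigma+5}|\xi_c|^{\kappa}>|u|^\Lambda|\xi_c|^\kappa=1 .
\]
In row 15 we have \(\pi_n=c\) and
\(|M_k|\geq|u^\Lambda\xi_c^{\kappa_k}|=|\xi_c|^{\kappa_k-\kappa}\).  The right
side exceeds one if \(k>k_0\).  If \(k=k_0<n\), it equals one and the
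inequality is strict, because \(c>\pi_k\).  If \(k=k_0=n\), then
\(M_n=u^\Lambda\xi_c^\kappa=b\), and the value of \(\theta\) follows
from~\eqref{eq:bmu}.
\end{proof}

\subsection{From a reduced point to \texorpdfstring{\(te+1\)}{te+1} columns}

\begin{theorem}[Upper bound]\label{thm:upper}
Let \(q\) be odd, \(\delta\geq12\), and \(t\geq16\), and
assume~\eqref{eq:threshold}.  Then any \(t\) vectors of \(F^e\) lie in the
\(\F_q\)-span of at most \(te+1\) columns \(h(x)\).
\end{theorem}

\begin{proof}
If the vectors are all zero, there is nothing to prove.  If they are all equal
and nonzero, replace one by zero, which leaves their span unchanged.  We may
thus use the rows and ties of Section~\ref{subsec:ties}, with the scales of
Lemma~\ref{lem:scales}.

The scaled row equations and the ties form a system of \(te+N\) polynomial
equations over \(\cO\).  Its \(te+N+1\) unknowns are \(X_0,\dots,X_N\) and the
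\(te\) unknowns of the rows.  By Lemma~\ref{lem:small}, we may apply
Lemmas~\ref{lem:sourced}--\ref{lem:unsourced}.  Modulo the reduced row
equations, the ties become
\begin{align}
 \Pi_A(l)&=\Pi_B(l) &&\text{for each pair of the ladder},\label{eq:t1}\\
 Y&=\Pi_{13}(N), &&\text{where }Y^2=\Pi_{14}(N),\label{eq:t2}\\
 \Pi_{15}(c)&=X_c^{-\kappa}.\label{eq:t3}
\end{align}
For~\eqref{eq:t3}, the tie reads
\(\Pi_{15}(c)+\theta X_c^{-\kappa_n}=b_{\mu_0}(s^{(16)})b^{-1}X_c^{-\kappa}\),
where \(\theta=0\) if \(k_0<n\).  In both cases the definition of \(b\) gives
the stated form.  Hence the reduced system has an \(F\)-rational solution with
all \(X_l=1\) and \(Y=1\).

We show that the Jacobian has full rank there.  The row equations have an
invertible Jacobian in the unknowns of the rows.  A vector in the kernel of
the full Jacobian is therefore determined by \(dX_0,\dots,dX_N\), or
equivalently by \(dX_c\) and the differences
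\[
        y_g\eqdef dX_g-dX_{g+1}\qquad(0\leq g\leq L).
\]
The linearizations of~\eqref{eq:t1} are the equations~\eqref{eq:ladder}, so
\(y_0,\dots,y_{L-1}\) have a common value \(y\).  The linearizations
of~\eqref{eq:t2} and~\eqref{eq:t3} are then
\[
        Ey_L=By,\qquad \kappa\,dX_c=-\Lambda y .
\]
The first relation is nontrivial because \(p\nmid\gcd(B,E)\), and the second
determines \(dX_c\) because \(p\nmid\kappa\).  The kernel thus has dimension at
most one, and the rank is \(te+N\).

By Hensel's lemma, the reduced solution lifts to a solution over \(\cO\) at
which the rank is still \(te+N\).  Use the ties to eliminate \(N\) unknowns.
There remain \(te\) equations in \(te+1\) unknowns, with Jacobian of rank
\(te\).  The remaining unknowns correspond to the \(te+1\) centers and
satellites that are left after identification.  Ordering the \(X_l\) first and
\(Z\) last, the map from these unknowns to the locators has a triangular
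Jacobian with nonzero diagonal.

We have obtained a solution over \(K\) of \(t\) rows of the
form~\eqref{eq:row} in \(te+1\) locators, at which the Jacobian has rank
\(te\).  Lemma~\ref{lem:reduction} gives a solution over \(F\).
\end{proof}

\section{The ball-covering lower bound}\label{sec:lower}

The next statement is the ball-covering argument of~\cite{EFS}.  Its second
part appears for binary BCH codes in~\cite{XY,BZ,XYZ}.

\begin{proposition}\label{prop:lower}
Let \(C'\) be any linear code over \(\F_q\) of length \(q^m-1\) and redundancy
\(em\), where \(2\leq te<q^m\).  If \(te\geq3q^t\), then
\(R_t(C')\geq te+1\).  If \(m\geq t^2e\), then \(R_t(C')\geq te\).
\end{proposition}

\begin{proof}
Suppose that \(R_t(C')\leq r\), where \(1\leq r<q^m\).  The span of \(r\)
columns contains at most \(q^{tr}\) lists of \(t\) syndromes, so
\[
        q^{mte}\leq\binom{q^m-1}{r}q^{tr}<\frac{q^{(m+t)r}}{r!}.
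\]
For \(r=te\), this gives \((r/3)^r<r!<q^{tr}\), and hence \(te<3q^t\).  For
\(r=te-1\), it gives \(m<t(te-1)\).
\end{proof}

\section{Proof of the main theorem and outlook}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:threshold} implies \(\delta\leq q^{\lceil m/2\rceil}\) and
\(te<q^m\).  Thus \(C\) has redundancy \(em\) and syndrome space \(F^e\).
Theorem~\ref{thm:upper} gives \(R_t(C)\leq te+1\).
Proposition~\ref{prop:lower} gives both lower bounds, and it applies to every
linear code with the same length and dimension.
\end{proof}

The restriction on the characteristic is more than a feature of our
particular routes.  For binary codes, no argument that needs a solution with
Jacobian of full rank can improve the upper bound in~\eqref{eq:known}.

\begin{proposition}[The binary obstruction]\label{prop:binary}
Let \(q=2\) and \(\delta=2e+1\).  Consider \(t\) syndromes, not all zero, that
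vanish outside the last coordinate.  If their rows have a solution in \(r\)
locators, over any extension of \(F\), at which the Jacobian has rank \(te\),
then \(r\geq te+e-1\).
\end{proposition}

\begin{proof}
Each row satisfies \(\sum_\nu\gamma_\nu x_\nu^k=0\) for \(1\leq k\leq2e-2\).
By the BCH bound, there are at least \(2e-1\) distinct nonzero locators.  The
vectors \((x_\nu^{2j})_\nu\) with \(1\leq j\leq e-1\) are therefore linearly
independent.  The gradient of the equation with exponent \(2k+1\), where
\(0\leq k\leq e-1\), pairs with such a vector to give
\[
 \sum_\nu\gamma_\nu x_\nu^{2k+2j}
 =\Bigl(\sum_\nu\gamma_\nu x_\nu^{k+j}\Bigr)^2=0 .
\]
Hence the kernel of the Jacobian has dimension at least \(e-1\).
\end{proof}

Three questions remain outside Theorem~\ref{thm:main}.  The first is the
characteristic-two analogue, which for \(q=2\) must deal with the singular
solutions just described.  The second concerns the orders \(2\leq t\leq15\).
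We have not optimized the number of rows, but reaching \(t=2\) seems to need a
different kind of tie.  The third is the choice between \(te\) and \(te+1\)
when \(te<3q^t\).

\appendix

\section{Routing details for the ladder}\label{app:ladder}

A route can be specified by its index sequence.  This may be any
nondecreasing sequence that starts at \(0\) or \(1\), rises by at most one at
a time, and ends at \(n\).  Layer \(j\) lies at the center that ends the last
gap of index \(j\).

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
We build the routes two at a time.  Five couples provide one pair of layers at
each of the centers \(3,\dots,L\), and a sixth couple provides one more.

\emph{The first five couples.}  Fix \(\alpha\in\{3,\dots,7\}\).  Both routes
have index zero before gap \(\alpha-3\).  On the gaps
\(\alpha-3,\alpha-2,\alpha-1\), their indices are
\[
        (0,1),\qquad(1,1),\qquad(2,1).
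\]
At center \(\alpha\), pair layer \(2\) of the first route with layer \(1\) of
the second.  The slope differences are \(-1,0,1\), so
equation~\eqref{eq:ladder} is \(y_{\alpha-1}=y_{\alpha-3}\).

Continue with \(\lfloor n/2\rfloor-1\) blocks of five gaps each.  A block
begins at a center where layers \(j\) and \(j-1\) have just been paired.  On
its first gap the indices are therefore \(j+1\) and \(j\), and we list the
route with index \(j\) first.  Put \(r=2\), except that \(r=3\) in the last
block when \(n\) is odd.  Choose
\((\lambda,\lambda')\in\{(1,1),(1,2),(2,1)\}\) with
\[
        \lambda w_j=\lambda'w_{j+r-1}.
\]
Use the indices \((j,j+1)\) on the first \(\lambda\) gaps and
\((j+r,j+r-1)\) on the last \(\lambda'\) gaps.  At least two gaps remain.  On
them the two routes have a common index, which runs through
\(j+1,\dots,j+r-1\).  At the center ending the block, pair layer \(j+r\) of the
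first route with layer \(j+r-1\) of the second.

Over the block, the slope differences sum to
\(-\lambda w_j+\lambda'w_{j+r-1}=0\).  On its last gap the difference is
\(w_{j+r-1}\in\{1,2\}\).  The final block ends by pairing layers \(n\) and
\(n-1\).  The one remaining layer is placed at the next center, which is at
most \(N\).

The pairs of this couple lie at the centers \(\alpha+5i\) with
\(0\leq i<\lfloor n/2\rfloor\).  As \(\alpha\) varies, each of the centers
\(3,\dots,L\) occurs exactly once.

\emph{The sixth couple.}  Take the routes
\[
        (0,4,5,\dots,n+3),\qquad(1,3,4,\dots,n+2).
\]
At center \(4\), pair layer \(1\) of the first with layer \(2\) of the second.
The slope differences on the gaps \(0,1,2,3\) are \(1,0,0,-1\), so the equation
is \(y_0=y_3\).  We now have \(L-1\) disjoint pairs.

\emph{The linear equations.}  The relations \(y_{\alpha-1}=y_{\alpha-3}\) for
\(3\leq\alpha\leq7\), together with \(y_0=y_3\), give \(y_0=\dots=y_6\).  For
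\(8\leq l\leq L\), the coefficients of the equation at center \(l\) sum to
zero.  The coefficient of \(y_{l-1}\) is \(\pm1\) or \(\pm2\), which is nonzero
in \(F\).  Induction on \(l\) gives \(y_0=\dots=y_{L-1}\).

\emph{Slowness.}  The first five couples have their last pairs at centers at
least \(L-4\geq c\), and the sixth couple also reaches center \(c\).  All
twelve routes satisfy
\[
 \iota(0),\iota(1)\leq1,\qquad\iota(2)\leq2,\qquad\iota(3)\leq3,\qquad
 \iota(g)\leq g-1\quad(4\leq g<c).
\]
This is immediate for the sixth couple.  For \(\alpha=3\), the first block has
indices at most \(3\) on the gaps \(3,4,5\) and at most \(4\) on the gaps
\(6,7\).  For \(i\geq2\), the \(i\)-th block starts at gap \(5i-2\) and has
indices at most \(2i+3\leq5i-3\).  Larger values of \(\alpha\) shift the same
nondecreasing sequences to the right.  Consequently,
\[
 \sum_{g<c}\sigma(g)
 \leq1+1+2+\kappa_3+\sum_{j=3}^n\kappa_j
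 =\Sigma+1+\kappa_3\leq\Sigma+5. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
S.~A. Aly, A.~Klappenecker, P.~K. Sarvepalli, On quantum and classical BCH
codes, IEEE Trans. Inform. Theory 53 (2007) 1183--1188.

\bibitem{BZ}
Z.~V. Belinsky, A.~L. Zabokritskiy (Yohananov), Asymptotically tight bounds
for generalized covering radii of binary primitive BCH codes at all higher
orders, arXiv:2608.23833 (2026).

\bibitem{CM}
A.~Cafure, G.~Matera, Improved explicit estimates on the number of solutions
of equations over a finite field, Finite Fields Appl. 12 (2006) 155--185.

\bibitem{CHLL}
G.~Cohen, I.~Honkala, S.~Litsyn, A.~Lobstein, Covering Codes, North-Holland,
Amsterdam, 1997.

\bibitem{Cohen}
S.~D. Cohen, The length of primitive BCH codes with minimal covering radius,
Des. Codes Cryptogr. 10 (1997) 5--16.

\bibitem{EFS}
D.~Elimelech, M.~Firer, M.~Schwartz, The generalized covering radii of linear
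codes, IEEE Trans. Inform. Theory 67 (2021) 8070--8085.

\bibitem{EZ}
I.~Barouch Essayag, A.~L. Zabokritskiy (Yohananov), The exact second
generalized covering radius of binary primitive triple-error-correcting BCH
codes, arXiv:2608.07215 (2026).

\bibitem{Franken}
R.~Franken, The covering radius of long primitive ternary BCH codes, Ph.D.
thesis, University of Glasgow, 2005.

\bibitem{Helleseth}
T.~Helleseth, On the covering radius of cyclic linear codes and arithmetic
codes, Discrete Appl. Math. 11 (1985) 157--173.

\bibitem{MS}
D.~Maclagan, B.~Sturmfels, Introduction to Tropical Geometry, American
Mathematical Society, Providence, 2015.

\bibitem{RYFT}
K.~Ren, H.~Yan, C.~Fan, C.~Tang, Generalized covering radii and deep holes of
a family of antiprimitive narrow-sense BCH codes in odd characteristic,
arXiv:2612.00654 (2026).

\bibitem{XY}
M.~Xiong, C.~H. Yip, On generalized covering radii of binary primitive
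double-error-correcting BCH codes, arXiv:2603.21068 (2026).

\bibitem{XYZ}
M.~Xiong, C.~H. Yip, F.~Zullo, Asymptotic bounds on generalized covering radii
of binary primitive BCH codes, arXiv:2608.30961 (2026).

\bibitem{YS}
L.~Yohananov, M.~Schwartz, The second generalized covering radius of binary
primitive double-error-correcting BCH codes, arXiv:2409.10420 (2024).

\end{thebibliography}

\end{document}
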